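# Witnessed Symmetric Choice and Interpretations: A Short Proof via Graph Lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witnessed symmetric choice (WSC) lets a logic pick an element of an orbit, provided that it also defines automorphisms certifying the orbit. Lichter proved that this operator strengthens fixed-point logic with counting (IFPC), and that an interpretation operator strengthens it once more. The second separation was obtained by gluing CFI graphs to random multipedes.

We give a short and deterministic proof of both separations. It starts from five linear equations in three variables and repeatedly applies a lift whose degree is a power of two. The lift doubles the girth and creates no nonzero solutions. The resulting structures are asymmetric, are indistinguishable with a given number of variables, and have CFI structures as reducts.

## 1. Introduction

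It is a long-standing question of finite model theory whether some logic captures Ptime. One obstacle is that algorithms may pick arbitrary elements, whereas the value of a formula has to be isomorphism-invariant. Gire and Hoang [GH98] proposed to allow choices from orbits only, where the choice cannot affect the result. To keep evaluation efficient, a formula must define automorphisms showing that the set it chooses from is an orbit. This is called *witnessed symmetric choice*.

Such choices depend on the symmetries of the input. An interpretation may turn the input into a structure with more symmetries, so it is natural to also add an operator that evaluates a formula in an interpreted structure. Lichter [Lic23] studied both extensions of fixed-point logic with counting, called IFPC+WSC and IFPC+WSC+I, and showed that each step adds expressive power. This article gives a simpler proof of that result.

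**Results.** We prove the main theorem of [Lic23].

**Theorem 1.1.** $\mathrm{IFPC} < \mathrm{IFPC{+}WSC} < \mathrm{IFPC{+}WSC{+}I} \le \mathrm{Ptime}$.

The proof also yields the two refinements given there. The second concerns the *global reduct semantics*, under which the relations not mentioned in a formula are discarded before the formula is evaluated.

**Theorem 1.2.** IFPC+WSC is not closed under one-dimensional and equivalence-free FO-interpretations. This statement and Theorem 1.1 also hold under the global reduct semantics.

We use no result of [Lic23] and no result on multipedes or CFI graphs. We only cite three textbook facts about IFPC, which are stated in Section 2. The further theorems of [Lic23], on canonization and on nesting depth, are neither needed nor reproved.

**Our Techniques.** We keep Lichter's plan. Choices are useless on asymmetric structures. So it suffices to find asymmetric structures that IFPC cannot distinguish and from which an interpretation extracts an even and an odd CFI structure.

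In [Lic23], a CFI graph is made asymmetric by gluing it to a random multipede. This requires the probabilistic construction of Gurevich and Shelah [GS96], a further estimate to find scattered gluing points, an analysis of closures, and a game strategy that coordinates two other strategies. The upper bound is derived from a canonization theorem for CFI graphs.

We instead remove the symmetries first, in a linear system of constant size, and only then make the system hard. For this we lift its incidence graph. The lift preserves the CFI equations and doubles the girth. It also preserves the absence of nonzero solutions, because a 2-group acting linearly on a nonzero $\mathbb F_2$-vector space fixes a nonzero vector. Large girth then gives Duplicator one strategy for the whole system, so nothing has to be glued. The upper bound is an explicit formula with a single WSC-operator.

**Related Work.** The CFI construction is due to Cai, Fürer, and Immerman [CFI92]. Gire and Hoang [GH98] defined the CFI query on ordered base graphs with symmetric choice, and Section 5 is a variant of their result. Lemma 3.1 follows an argument of Lichter and Schweitzer [LS24]. Lemma 3.2 spells out an observation from [Lic23].

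Asymmetric structures that are hard for counting logics go back to the multipedes of [GS96], whose terminology we use. Other constructions were given by Neuen and Schweitzer [NS18] and by Dawar and Khan [DK19]. All three are randomized.

The lift and its effect on the girth are known, see for instance Even and Halabi [EH13, Proposition 10]. Our game argument is the usual expansion argument for parity constraints of Ben-Sasson and Wigderson [BW01], transferred to the bijective game as in Atserias and Dawar [AD19]. What we add, and have not seen elsewhere, is the use of the lift to produce a multipede and a CFI structure inside it at the same time.

For the stronger logic Choiceless Polynomial Time, a recent preprint proves that witnessed choice adds expressive power [OAI26]. Another shows that the extended logic is not closed under deleting a unary predicate [Pre26, Theorem E]. We know these two works only from excerpts and use nothing from them.

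**Structure of this Article.** Section 2 collects the facts on IFPC, and Section 3 treats the two extensions. Section 4 constructs the structures and proves the lower bound. Section 5 proves the upper bound. Section 6 derives Theorems 1.1 and 1.2, and Section 7 discusses the limits of the method.

## 2. Preliminaries

Structures are finite, nonempty, and relational. A structure is *asymmetric* if the identity is its only automorphism. The *girth* of a multigraph is the length of a shortest cycle, where two parallel edges form a cycle of length 2.

For logics $L$ and $L'$, we write $L\le L'$ if every $L$-definable property is $L'$-definable, and $L<L'$ if moreover the converse fails. An *interpretation* defines a new structure on a definable set of tuples, modulo a definable congruence. It is *one-dimensional* if the tuples have length one and *equivalence-free* if the congruence is equality. A logic is *closed* under a class of interpretations if it defines the preimage of every definable property under every interpretation of the class.

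**Fixed-Point Logic with Counting.** IFPC extends first-order logic by inflationary fixed-points, a number sort with polynomially bounded variables, and counting terms [Ott97].

The *bijective $k$-pebble game* is played with $k$ pairs of pebbles on two structures of equal size. In each round, Spoiler lifts a pair and Duplicator names a bijection between the universes. Spoiler then puts the pair on a vertex and its image. Duplicator wins if the pebbles define a partial isomorphism after every round. If Duplicator has a winning strategy from the empty position, we write $\mathfrak A\simeq^k\mathfrak B$.

We use the following standard facts [EF99, Hel96, Ott97].

- **(F1)** For every IFPC-sentence there is a $k\geq1$ such that the sentence does not distinguish any structures with $\mathfrak A\simeq^k\mathfrak B$.
- **(F2)** Simultaneous inflationary fixed-points are expressible in IFPC.
- **(F3)** The formation rules of IFPC preserve polynomial-time evaluability of formulas and terms, and polynomial boundedness of terms.

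## 3. Witnessed Symmetric Choice

We recall the logics of [Lic23]. IFPC+WSC extends IFPC by the *WSC-fixed-point operator*. It binds relation symbols $R$, $R^*$, and $S$ and consists of four formulas

$$\Phi_{\rm step}(\bar x),\qquad \Phi_{\rm choice}(\bar y),\qquad \Phi_{\rm wit}(\bar y,\bar y',z_1,z_2),\qquad \Phi_{\rm out}.$$

The displayed variables range over vertices. The formulas may have further free variables, called *parameters*. Fix a structure $\mathfrak A$ and values $\bar a$ for the parameters.

A *run* starts with the stage $R_0=\emptyset$ and repeats the following steps.

1. Let $T_i$ be the *choice-set* defined by $\Phi_{\rm choice}$ in $(\mathfrak A,R_i)$.
2. Let $S_i$ be an arbitrary singleton subset of $T_i$, or $S_i=\emptyset$ if $T_i=\emptyset$.
3. Let $R_{i+1}$ be the union of $R_i$ and the relation defined by $\Phi_{\rm step}$ in $(\mathfrak A,R_i,S_i)$.

The run ends at the first $\ell$ with $R_{\ell+1}=R_\ell$, and we set $R^*:=R_\ell$.

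For $\bar v,\bar v'\in T_i$, the formula $\Phi_{\rm wit}(\bar v,\bar v',z_1,z_2)$ defines a binary relation in $(\mathfrak A,R_i,R^*)$. The run is *witnessed* if, for every $i\le\ell$, all these relations are automorphisms of $(\mathfrak A,\bar a,R_0,\dots,R_i)$, and every tuple of $T_i$ is sent to every tuple of $T_i$ by one of them. The run is *accepting* if it is witnessed and $(\mathfrak A,R^*)$ satisfies $\Phi_{\rm out}$. The operator is satisfied if there is an accepting run.

IFPC+WSC+I additionally has the *interpretation operator* $\mathsf I(\Theta;\Psi)$. Here $\Theta$ is an interpretation, possibly with parameters, and $\Psi$ is a sentence, both of IFPC+WSC+I. The operator is satisfied if $\Theta(\mathfrak A,\bar a)$ is defined and satisfies $\Psi$. All these definitions are isomorphism-invariant.

**Lemma 3.1.** $\mathrm{IFPC{+}WSC{+}I}\le\mathrm{Ptime}$.

*Proof.* We use induction on formulas and terms. By (F3), only the two new operators have to be considered. An interpreted structure has polynomial size and, by induction, can be computed in polynomial time. This settles the interpretation operator.

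For a WSC-fixed-point operator, we compute one run with arbitrary choices and test whether it is accepting. This takes polynomial time because there are polynomially many stages. It remains to show that if some run $(R_i,S_i)_i$ is accepting, then so is every run $(R'_i,S'_i)_i$.

Suppose that an automorphism $\alpha$ of $(\mathfrak A,\bar a)$ maps $R_j$ to $R'_j$ for all $j\le i$. For $i=0$, the identity does so. Then $\alpha$ maps the $i$-th choice-set of the first run to that of the second. Because the first run is witnessed, some automorphism $\beta$ of $(\mathfrak A,\bar a,R_0,\dots,R_i)$ maps $S_i$ to $\alpha^{-1}(S'_i)$. (If the choice-set is empty, take the identity.) Hence $\alpha\beta$ maps $R_j$ to $R'_j$ for all $j\le i+1$.

By induction, one automorphism maps all stages of the first run to those of the second. Acceptance depends only on the stages and is isomorphism-invariant. ∎

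**Lemma 3.2.** Every IFPC+WSC-formula is equivalent to an IFPC-formula on asymmetric structures.

*Proof.* We again use induction on formulas and terms. Expansions of asymmetric structures are asymmetric. So it suffices to translate a WSC-fixed-point operator whose four formulas belong to IFPC.

On an asymmetric structure, a run is witnessed if and only if every $(\mathfrak A,R_i,R^*)$ satisfies

$$\Phi_{\rm good}:=\forall\bar y\bar y'.\ \Phi_{\rm choice}(\bar y)\wedge\Phi_{\rm choice}(\bar y')\Rightarrow\big(\bar y=\bar y'\wedge\forall z_1z_2.\ (\Phi_{\rm wit}\Leftrightarrow z_1=z_2)\big).$$

In that case $S_i=T_i$ for all $i$. Obtain $\Phi_{\rm det}$ from $\Phi_{\rm step}$ by substituting $\Phi_{\rm choice}$ for $S$, and let $R^*$ be the ordinary inflationary fixed-point of $\Phi_{\rm det}$. The operator is then satisfied if and only if $\Phi_{\rm out}$ holds for this $R^*$ and every stage of the iteration of $\Phi_{\rm det}$ satisfies $\Phi_{\rm good}$.

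To express the last condition, iterate $\Phi_{\rm det}$ a second time, simultaneously with a flag that is raised whenever the current stage violates $\Phi_{\rm good}$. This is possible in IFPC by (F2). ∎

## 4. Multipedes from Lifts

### 4.1. Odd Systems of Large Girth

We describe linear equations over $\mathbb F_2$ by their incidence graph.

**Definition 4.1 (System).** A *system* is a nonempty finite bipartite multigraph $G=(V,W,E)$ with a set $V_0\subseteq V$ such that

1. every vertex of $V$ has degree 3, and
2. every vertex of $W$ has exactly two edges leading to $V_0$.

The elements of $V$, $V_0$, and $W$ are called *constraints*, *base constraints*, and *segments*, respectively. For $f\colon W\to\mathbb F_2$ and $c\in V$, let $f[c]$ be the sum of the values of $f$ at the ends of the three edges at $c$. The system is *odd* if $f=0$ is the only function with $f[c]=0$ for all $c\in V$.

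The base constraints will form the CFI structure. The other constraints serve to remove its automorphisms.

**Lemma 4.2.** There are odd systems of arbitrarily large girth.

*Proof.* We start with three segments $w_1,w_2,w_3$ and five constraints:

$$\underbrace{w_1+w_2+w_3,\quad w_1+w_2+w_3}_{\text{base constraints}},\qquad w_1+w_1+w_1,\quad w_2+w_2+w_2,\quad w_3+w_3+w_3.$$

Each summand stands for one edge. This system has girth 2, and the last three constraints make it odd. It now suffices to turn an odd system $G=(V,W,E)$ of girth at least $\gamma$ into an odd system $G'$ of girth at least $2\gamma$.

Let $\Gamma:=\mathbb F_2^E$, with unit vectors $1_e$. The *lift* $G'$ has constraints $V\times\Gamma$, base constraints $V_0\times\Gamma$, and segments $W\times\Gamma$. For every edge $e$ of $G$ between $c\in V$ and $w\in W$ and every $a\in\Gamma$, it has an edge between

$$(c,a)\quad\text{and}\quad(w,a+1_e).$$

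The projection to $G$ maps the edges at each vertex bijectively to the edges at its image. Thus $G'$ is a system.

*The girth doubles.* A cycle of $G'$ projects to a closed walk in $G$ that never uses the same edge twice in a row. Such a walk contains a cycle, so it uses at least $\gamma$ distinct edges. Each traversal of $e$ adds $1_e$ to the second coordinate in $G'$. Since that coordinate returns to its initial value, every edge is traversed an even number of times. So the walk has length at least $2\gamma$.

*The lift is odd.* Let $K$ be the vector space of all $f\colon W\times\Gamma\to\mathbb F_2$ with $f[c']=0$ for all constraints $c'$ of $G'$. Suppose that $K\ne\{0\}$, so $|K|$ is even. The group $\Gamma$ acts on $G'$ by translating the second coordinate, and hence acts on $K$. Every orbit size is a power of two, so the number of fixed points in $K$ is even.

As $0$ is fixed, there is also a fixed point $f\neq0$. It has the form $f(w,a)=f_0(w)$ with $f_0\ne0$. But then $f_0[c]=f[(c,0)]=0$ for every $c\in V$, which contradicts that $G$ is odd. ∎

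### 4.2. The Structures

Fix $k\ge1$ and an odd system $G=(V,W,E)$ of girth greater than $4k$. Then the neighborhood $N(c)$ of a constraint consists of three distinct segments, and distinct constraints have distinct neighborhoods.

The *base graph* $H$ has vertex set $V_0$ and edge set $W$, where a segment joins its two base constraints. This graph is 3-regular, and it need not be connected. Fix a maximal acyclic set of edges $F\subseteq W$. For $w\in W\setminus F$, let $Z_w$ be the edge set of the unique cycle in $F\cup\{w\}$. Fix also a total order $\le$ on $W$.

For $g\colon V\to\mathbb F_2$, the structure $\mathfrak A_g$ has universe $W\times\mathbb F_2$. We call $(w,0)$ and $(w,1)$ the *feet* of $w$. The *triples of a constraint* $c$ are all $((w_1,i_1),(w_2,i_2),(w_3,i_3))$ with

$$\{w_1,w_2,w_3\}=N(c)\quad\text{and}\quad i_1+i_2+i_3=g(c).$$

The structure has four relations:

- $(w,i)\preceq(w',j)$ holds if $w\le w'$.
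- $C((w,i),(w',j))$ holds if $w\notin F$ and $w'\in Z_w$.
- $P$ consists of the triples of the base constraints.
- $Q$ consists of the triples of the other constraints.

We write $\mathfrak A_g^-$ for the reduct without $Q$. It is a CFI structure over the ordered graph $H$, in which $C$ records the fundamental cycles.

Every $f\colon W\to\mathbb F_2$ defines a *flip* $\pi_f(w,i):=(w,i+f(w))$. Flips preserve $\preceq$ and $C$. A flip $\pi_f$ maps the triples of $c$ in $\mathfrak A_g$ to the triples of $c$ in $\mathfrak A_h$ if and only if

$$f[c]=g(c)+h(c). \tag{1}$$

**Lemma 4.3.** Every $\mathfrak A_g$ is asymmetric.

*Proof.* An automorphism preserves $\preceq$ and is therefore a flip $\pi_f$. By (1), we have $f[c]=0$ for all $c\in V$. Since $G$ is odd, $f=0$. ∎

**Lemma 4.4.** $\mathfrak A_0\simeq^k\mathfrak A_g$ for every $g\colon V\to\mathbb F_2$.

*Proof.* For $U\subseteq V$, let $\partial U$ be the set of segments with an odd number of neighbors in $U$. Note that $\partial(U\triangle U')=\partial U\triangle\partial U'$.

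**Claim 1.** If $|U|\le2k$, then $|\partial U|\ge|U|$.

A cycle in the subgraph induced by $U\cup N(U)$ would have length at most $4k$, so this subgraph is a forest. It has $3|U|$ edges, and hence $|N(U)|\ge2|U|$. Let $t$ be the number of segments with exactly one neighbor in $U$. Counting edges gives

$$3|U|\ge t+2(|N(U)|-t)\ge4|U|-t.$$

Thus $|\partial U|\ge t\ge|U|$, which proves the claim.

Call a function $f\colon X\to\mathbb F_2$ with $X\subseteq W$ *consistent* if

$$\sum_{w\in\partial U}f(w)=\sum_{c\in U}g(c)\qquad\text{whenever } |U|\le k\text{ and }\partial U\subseteq X. \tag{2}$$

The empty function is consistent by Claim 1. Restrictions of consistent functions are consistent.

**Claim 2.** If $f\colon X\to\mathbb F_2$ is consistent, $|X|<k$, and $w\in W\setminus X$, then $f$ has a consistent extension to $X\cup\{w\}$.

Suppose that, for both $i\in\mathbb F_2$, the extension by $w\mapsto i$ violates (2) for some set $U_i$. Since $f$ is consistent, $w$ lies in both $\partial U_0$ and $\partial U_1$. So $U:=U_0\triangle U_1$ satisfies $\partial U\subseteq X$ and $|U|\le2k$. Claim 1 yields $|U|\le|X|<k$. Adding the two violated equations gives

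$$1+\sum_{w'\in\partial U}f(w')=\sum_{c\in U}g(c).$$

This contradicts the consistency of $f$ and proves the claim.

Duplicator maintains a consistent function $f$ on the set $X$ of pebbled segments such that every placed pair lies on some $(w,i)$ and $(w,i+f(w))$. When Spoiler lifts a pair, Duplicator restricts $f$ to the segments that are still pebbled, so that $|X|<k$. For each $w\notin X$ separately, Duplicator picks a value provided by Claim 2. Together with $f$, these values form a function $f'\colon W\to\mathbb F_2$, and Duplicator plays $\pi_{f'}$. Wherever Spoiler places the pair, the invariant is restored.

The pebbles always respect equality, $\preceq$, and $C$, because they agree with a flip. If $N(c)\subseteq X$, then (2) for $U=\{c\}$ gives $f[c]=g(c)$. So by (1) they also respect $P$ and $Q$. ∎

## 5. Defining the CFI Query in IFPC+WSC

Call $g$ *solvable* if some $f\colon W\to\mathbb F_2$ satisfies $f[c]=g(c)$ for all *base* constraints $c$. To decide this, we choose one foot of every segment outside the forest $F$ and propagate the choices through $F$.

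**Lemma 5.1.** There is an IFPC+WSC-sentence $\Psi$, independent of $k$ and $G$, that holds in $\mathfrak A_g^-$ if and only if $g$ is solvable.

*Proof.* Write $x\sim y$ for $x\preceq y\wedge y\preceq x$, which says that $x$ and $y$ are feet of the same segment. We use the abbreviations

$$\begin{aligned}
\mathrm{open}(y)&:=C(y,y)\wedge\neg\exists z.\ (R(z)\wedge z\sim y),\\
\mathrm{forced}(x)&:=\big[\mathsf{ifp}\,Dx.\ R^*(x)\vee\exists yz.\ (D(y)\wedge D(z)\wedge P(x,y,z))\big](x).
\end{aligned}$$

Let $\Psi$ be the WSC-fixed-point operator with the formulas

$$\begin{aligned}
\Phi_{\rm step}(x)&:=S(x),\\
\Phi_{\rm choice}(y)&:=\mathrm{open}(y)\wedge\forall z.\ (\mathrm{open}(z)\Rightarrow y\preceq z),\\
\Phi_{\rm wit}(y,y',z_1,z_2)&:=z_1\sim z_2\wedge\big(z_1\ne z_2\Leftrightarrow(y\ne y'\wedge C(y,z_1))\big),\\
\Phi_{\rm out}&:=\forall xy.\ (\mathrm{forced}(x)\wedge\mathrm{forced}(y)\wedge x\sim y)\Rightarrow x=y.
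\end{aligned}$$

*Every run is witnessed.* Let $w_1<\dots<w_m$ be the segments outside $F$. The atom $C(y,y)$ holds exactly for their feet. By induction, $R_i$ consists of one foot of each of $w_1,\dots,w_i$. For $i<m$, the choice-set $T_i$ consists of the two feet of $w_{i+1}$, and $T_m$ is empty.

Let $y,y'\in T_i$. If $y=y'$, then $\Phi_{\rm wit}$ defines the identity. Otherwise it defines the flip that exchanges the feet of exactly the segments in $Z_{w_{i+1}}$, and so exchanges $y$ and $y'$. This cycle contains zero or two of the segments at each base constraint, so the flip is an automorphism of $\mathfrak A_g^-$ by (1). It fixes $R_0,\dots,R_i$ because the cycle contains none of $w_1,\dots,w_i$.

*The output is correct.* Let $D$ be the set defined by $\mathrm{forced}$. It is the least superset of $R^*$ that, whenever it contains two entries of a triple in $P$, also contains the third.

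The set $D$ contains a foot of every segment. Otherwise, the segments without a foot in $D$ form a nonempty subforest of $F$, which has a leaf $c$. Two of the segments at $c$ have a foot in $D$. One foot of the third segment completes these feet to a triple of $c$ and thus lies in $D$, a contradiction.

If $\Phi_{\rm out}$ holds, then $D$ is therefore the graph of a function $f\colon W\to\mathbb F_2$. The closure property of $D$ implies $f[c]=g(c)$ for all $c\in V_0$, so $g$ is solvable.

Conversely, let $f$ be a solution. Adding the indicator function of $Z_{w_i}$ to $f$ gives another solution, and changes the value at $w_i$ but at no other $w_j$. So we may assume that the graph of $f$ contains $R^*$. This graph has the closure property and hence contains $D$. Thus $\Phi_{\rm out}$ holds. ∎

## 6. Separating IFPC+WSC from IFPC+WSC+I

*Proof of Theorem 1.1.* The first two inclusions are syntactic, and the last is Lemma 3.1. We show that the first two are strict.

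For each $k\ge1$, take an odd system of girth greater than $4k$ by Lemma 4.2. Let $g$ be $1$ on a single base constraint and $0$ elsewhere. The zero function is solvable. The function $g$ is not, because every segment has two edges to $V_0$, and so every $f$ satisfies

$$\sum_{c\in V_0}f[c]=0\ne\sum_{c\in V_0}g(c).$$

By Lemma 5.1, the sentence $\Psi$ distinguishes $\mathfrak A_0^-$ from $\mathfrak A_g^-$ for every $k$. The strategy of Lemma 4.4 also wins on these reducts. So by (F1), no IFPC-sentence distinguishes all these pairs. Hence $\mathrm{IFPC}<\mathrm{IFPC{+}WSC}$.

Let $\Theta$ be the interpretation that forgets $Q$. Then $\mathsf I(\Theta;\Psi)$ distinguishes $\mathfrak A_0$ from $\mathfrak A_g$ for every $k$. These structures are asymmetric by Lemma 4.3. By Lemma 3.2, every IFPC+WSC-sentence is equivalent on them to an IFPC-sentence. By (F1) and Lemma 4.4, that sentence fails to distinguish the pair for some $k$. Hence $\mathrm{IFPC{+}WSC}<\mathrm{IFPC{+}WSC{+}I}$. ∎

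*Proof of Theorem 1.2.* The interpretation $\Theta$ is first-order, one-dimensional, and equivalence-free. We have just seen that IFPC+WSC does not define the preimage under $\Theta$ of the property defined by $\Psi$. This proves the first statement.

Now consider the global reduct semantics. The inclusions are unaffected. So is the first separation, because $\Psi$ mentions all three relations of $\mathfrak A_g^-$.

For the second separation, replace the four relations of $\mathfrak A_0$ and of $\mathfrak A_g$ by the single 10-ary relation

$$M:={\preceq}\times C\times P\times Q.$$

All four factors are nonempty. For $C$ this holds because $H$ has a cycle, and for $Q$ because otherwise this cycle would contradict oddness. So each factor is a projection of $M$, and the new structures are still asymmetric. Membership in $M$ is a conjunction of atoms of the old signature, so Duplicator's strategy still wins.

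An IFPC+WSC-sentence that mentions $M$ is evaluated on the whole structure, and the lower bound above applies. A sentence that does not mention $M$ is evaluated on the same bare set in both cases. On the other hand, the projections of $M$ to $\preceq$, $C$, and $P$ form a one-dimensional and equivalence-free FO-interpretation $\Theta'$, and $\mathsf I(\Theta';\Psi)$ distinguishes every pair. This gives both the second separation and the failure of closure. ∎

## 7. Discussion

Both separations come from one family of structures and one WSC-formula. The relation $Q$ removes all automorphisms without helping Spoiler, and forgetting $Q$ restores enough of them to define the CFI query. The three properties we need have independent reasons. The CFI equations survive because a lift preserves neighborhoods, asymmetry survives because $\Gamma$ is a 2-group, and Duplicator wins because the girth is large.

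The simplicity costs size. Each lift is exponential and we apply about $\log_2 k$ of them, so our structures are far larger than the random ones of [DK19]. This does not matter for separating logics, but it makes the construction unsuitable for quantitative lower bounds.

Dawar and Richerby [DR03] use a third semantics, in which every choice operator is evaluated on the reduct to its own symbols. Under that semantics a formula can forget $Q$ by itself. Our argument, like the one in [Lic23], therefore leaves open whether that variant is closed under interpretations of higher dimension.
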